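\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem*{main}{Main theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hqp}{\mathcal{H}_{\mathbf{qp}}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ehr}{\mathrm{ehr}}
\newcommand{\vol}{\mathrm{vol}}

\title{Bialgebras of rational polytopes in cointeraction\\
and applications to Ehrhart quasi-polynomials}
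\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foissy characterized the Ehrhart polynomial of order polytopes as the only
morphism compatible with two cointeracting coproducts on quasi-posets. We extend
this theorem to all rational polytopes. Weighted by periodic functions and taken
up to inclusion-exclusion, linear isometries and normal translations, they form
an algebra, which we compute by means of a basis of orthoschemes. We give it two
cointeracting coproducts, and its unique morphism to quasi-polynomials is the
Ehrhart quasi-polynomial. The duality principle lifts to a Hopf algebra
automorphism, and the theorem of Wright and Zhao becomes an inversion between
volumes and Ehrhart coefficients.

A non-commutative version contains the Hopf algebra of packed words and
separates full-dimensional polytopes.
\end{abstract}

\tableofcontents

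\section*{Introduction}

If $P$ is the convex hull of finitely many points of $\Q^n$, then
$\ehr_P(k)=\sharp(kP\cap\Z^n)$, $k\geq1$, is a quasi-polynomial: a polynomial in
$k$ whose coefficients are periodic in $k$. For instance, for the segment
$[0,\frac12]$ and the triangle $T$ with vertices $(0,0)$, $(1,0)$, $(0,1)$:
\begin{align*}
\ehr_{[0,1/2]}(k)&=\frac k2+\frac{3+(-1)^k}{4},&\ehr_T(k)&=\frac{(k+1)(k+2)}{2}.
\end{align*}
It is a polynomial when the vertices are integral, and $(-1)^{\dim P}\ehr_P(-k)$
counts the integral points of the relative interior $kP^\circ$; see \cite{BR}.

Foissy \cite{F16} gave an algebraic explanation of these facts for the order
polytopes of quasi-posets. The algebra $\hqp$ of quasi-posets has two
cointeracting coproducts $\Delta$ and $\delta$, a structure now called a double
bialgebra. His main result \cite[Theorem 37]{F16} says that the strict Ehrhart
polynomial $\ehr^{str}$ is the only double bialgebra morphism from $\hqp$ to
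$\K[X]$, and that the character given by its linear coefficient is inverse to
the volume character. The latter generalizes a theorem of Wright and Zhao
\cite{WZ} on rooted trees. He also obtains a Faulhaber formula, the duality
principle, and non-commutative versions in the Hopf algebra $\WQSym$ of packed
words \cite[Theorems 35, 38, 45]{F16}.

The abstract half of this theorem is now fully understood. Every connected double
bialgebra has a unique morphism to $\K[X]$ \cite{F22}, and every double bialgebra
has a unique morphism to the algebra of eventually quasi-polynomial sequences
(\cite{F26a}, see \cite[Theorem 1.8]{F26b}); there are also twisted and graded
versions \cite{F19,F26b}. As far as we know, the geometric half has remained
within the braid arrangement. For example, the polynomial that Fl\o ystad and
Manchon \cite{FM} attach to a generalized permutahedron counts points in its
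normal cones, and not in the polytope; the convolution identities for quivers in
\cite{GKKKLL} concern order polynomials. For general rational cones, a coproduct
by faces and transverse cones \cite{GPZ} underlies the local Euler--Maclaurin
formula of \cite{BV}, but it comes without a second coproduct.

We remove here the restriction on the polytope. We define an algebra $\A$, in
which any rational polytope $P\subseteq\Q^n$ has a class $[P]$; this class
satisfies inclusion-exclusion, and $[P\times P']=[P][P']$ (definition \ref{defA}).

\begin{main}
\begin{enumerate}
\item $\A$ is a double Hopf algebra, and half-open order polytopes define a
double bialgebra morphism from $\hqp$ to $\A$, whose image is the algebra $\QSym$
of quasi-symmetric functions (theorem \ref{theoA}, proposition \ref{propqp}).
\item There is a unique double bialgebra morphism $\ehr$ from $\A$ to
quasi-polynomials. It sends $[P]$ to $\ehr_P$ for every rational polytope $P$
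(theorem \ref{theoehr}).
\item There is an involutive Hopf algebra automorphism $D$ of $\A$ such that
$D[P]=(-1)^{\dim P}[P^\circ]$ and $\ehr(D\xi)(k)=\ehr(\xi)(-k)$ (theorem \ref{theoD}).
\item $\A$ retracts onto a connected double subbialgebra $\A^c$, without changing
the Ehrhart polynomials of lattice polytopes. Acting through $\delta$, volumes and
Ehrhart coefficients define inverse isomorphisms between $\A^c$ and the graded
Hopf algebra associated to the dimension (theorem \ref{theoWZ}).
\item The product, both coproducts and $D$ lift to a non-commutative algebra $\cN$
containing $\WQSym$, in which distinct full-dimensional polytopes have distinct
classes (theorem \ref{theoN}).
\end{enumerate}
\end{main}

The new point is the existence of the two coproducts. Uniqueness of $\ehr$ is
then formal, and the numerical reciprocity law is of course that of Ehrhart and
Macdonald. Foissy's coproduct $\Delta$ cuts the cube $[0,k+l)^n$ along the
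hyperplanes $x_i=k$. This already fails for $T$, where it produces the condition
$x+y\leq l$, which is not a finite sum of products of a function of $(k,x)$ and a
function of $(l,y)$. We cut instead along directions which depend on the polytope.
Orthoschemes based at the orthogonal projections of the origin form a \emph{basis}
of the space of indicator functions of polytopes, so a coproduct can be prescribed
on them. Each of them is an order simplex in its own coordinates, but for a
different lattice, which we record as a periodic weight. Finally, rounding these
coordinates down is a Hopf algebra isomorphism onto an algebra of words, where
Euclidean division provides $\delta$.

The signed decomposition of a polytope into orthoschemes, and the dissection of a
dilated orthoscheme, are due to Hadwiger \cite{Hadwiger}; see also \cite{LM}.
Hopf algebras arising from Dehn invariants and orthogonal decompositions, with no
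counting of lattice points, appear in \cite{Sah,Cathelineau,Goodwillie}. Indicator
functions were used to build a cofree Hopf monoid from generalized permutahedra
in \cite{AS}. The sources of our constructions on words are given in section 1.

Let us indicate the limits of the result. Rationality cannot be dropped, by the
theorem of \cite{F26a} quoted above: the counting function of $[0,\sqrt2]$ is not
eventually quasi-polynomial. Our coproducts depend on an origin and a scalar
product, and we prove that forgetting the origin would collapse $\QSym$ to a
polynomial algebra in at most one variable (proposition \ref{proporigin}).
Lastly, since $\A$ satisfies inclusion-exclusion, $\hqp$ does not embed in it; and
for a general polytope we obtain $\delta$ from orthoschemes, not as a sum over faces.\\

\textbf{Notations.} The base field $\K$ has characteristic zero. We write
$[m]=\{1,\ldots,m\}$, and $\one_X$ for the indicator function of $X$. Statements of
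\cite{F16} are numbered as in its arXiv version.

\section{Bialgebras of weighted words}

\subsection{Definition}

\begin{defi}
A double bialgebra is an algebra $B$ with two bialgebra coproducts $\Delta$ and
$\delta$, of counits $\varepsilon$ and $\varepsilon'$, such that
\begin{align*}
(\Delta\otimes\Id)\circ\delta&=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,&
(\varepsilon\otimes\Id)\circ\delta&=\varepsilon(\cdot)1_B,
\end{align*}
where $m_{1,3,24}(b_1\otimes b_2\otimes b_3\otimes b_4)=b_1\otimes b_3\otimes b_2b_4$.
It is a double Hopf algebra if $(B,m,\Delta)$ has an antipode. The convolution
product associated to $\Delta$ is denoted by $\star$.
\end{defi}

\textbf{Example.} The algebra $\cE$ of quasi-polynomial functions $\Z\to\K$ is a
double Hopf algebra, with $\Delta(g)(k,l)=g(k+l)$ and $\delta(g)(k,l)=g(kl)$.
It contains $\K[X]$.

\begin{defi}
\begin{enumerate}
\item A weight on a finite-dimensional $\Q$-vector space $V$ is a map
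$f:\Z\times V\to\K$ which is supported by $\Z\times\Lambda$ and invariant under
$N\Z\times\Lambda'$, for some $N\geq1$ and some full-rank lattices
$\Lambda'\subseteq\Lambda$ of $V$. Weights form a vector space $W(V)$.
\item For a commutative semigroup $(S,+)$, we put
\[\cO(S)=\bigoplus_{m\geq0}\ \bigoplus_{w\in S^m}W(\Q^m),\]
and we write $O(w;f)$ for the weight $f$ placed in the summand of the word $w$.
The weights supported by $\Z\times\Z^m$ are called integral; they span a subspace
$\cO_\Z(S)$. The indicator function of $\Z\times\Z^m$ is simply denoted by $\one$.
\end{enumerate}
\end{defi}

For a surjection $\sigma:[m]\to[j]$, a word $w\in S^m$ and $y\in\Q^j$, we put
\begin{align*}
\sigma_*w&=\Big(\sum_{\sigma(i)=1}w_i,\ldots,\sum_{\sigma(i)=j}w_i\Big),&
y_\sigma&=(y_{\sigma(1)},\ldots,y_{\sigma(m)}).
\end{align*}
Any element of $\Q^m$ is $y_\sigma$ for a unique $\sigma$ and a unique strictly
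increasing $y$. A periodic function $h(k,x;l,y)$ supported by a lattice factors
through a product of two finite sets, so it is a finite sum $\sum h'(k,x)h''(l,y)$
of products of weights. We then put $O(w\mid w';h)=\sum O(w;h')\otimes O(w';h'')$.
For words $w,w'$ of lengths $m,m'$, we define:
\begin{align}
\label{eqm}O(w;f)\,O(w';g)&=\sum_\tau O\big(\tau_*(ww');\,(f\boxtimes g)(k,y_\tau)\big),\\
\label{eqD}\Delta(O(w;f))&=\sum_{i=0}^m
O\big(w_1\ldots w_i\mid w_{i+1}\ldots w_m;\,f(k+l,x,k+y)\big).
\end{align}
In (\ref{eqm}), $(f\boxtimes g)(k,x,x')=f(k,x)g(k,x')$, and $\tau$ runs over the
surjections which are strictly increasing on $[m]$ and on $[m+m']\setminus[m]$.
In (\ref{eqD}), $x\in\Q^i$, $y\in\Q^{m-i}$, and $k$ is added to each coordinate of
$y$. For $k\geq0$, we also define a linear form:
\begin{equation}\label{eqE}
E_k(O(w;f))=\sum_{0\leq x_1<\ldots<x_m<k}f(k,x).
\end{equation}
The $x_i$ are rational, and only finitely many terms are nonzero. If $m=0$, the sum is $f(k)$.

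\subsection{Integral weights}

On $\cO_\Z(S)$, we define a second coproduct by
\begin{equation}\label{eqd}
\delta(O(w;f))=\sum_{\sigma,\tau}O\big(\sigma_*w\mid\tau_*w;\,f(kl,\,lx_\sigma+y_\tau)\big).
\end{equation}
Here $x$ and $y$ are restricted to integral vectors, $\sigma$ is a non-decreasing
surjection defined on $[m]$, and $\tau$ is a surjection defined on $[m]$ which is
strictly increasing on each fiber of $\sigma$.

For the weight $\one$, these are the operations of the quasi-shuffle double
bialgebra of $S$ \cite{Hoffman,EFM,F22}, which is $\QSym$ if $S=\Z_{>0}$. For this
semigroup, a non-connected extension close to $\cO_\Z(S)$ is built in \cite{F26b}.
The proof below is the usual argument by sums and products of alphabets.

\begin{prop}\label{propZ}
$\cO_\Z(S)$ is a commutative double Hopf algebra, with $\varepsilon=E_0$ and
$\varepsilon'=E_1$. The $E_k$ are characters and, for $k,l\geq0$:
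\begin{align}\label{eqEE}
(E_k\otimes E_l)\circ\Delta&=E_{k+l},&(E_k\otimes E_l)\circ\delta&=E_{kl}.
\end{align}
\end{prop}

\begin{proof}
Let $S^1$ be $S$ with a new neutral element. Let $Z_k=\K[S^1]^{\otimes k}$, whose
monomials we write $z_0^{s_0}\cdots z_{k-1}^{s_{k-1}}$. We define
$\ev_k:\cO_\Z(S)\to Z_k$ by
\[\ev_k(O(w;f))=\sum_{\substack{x\in\Z^m\\0\leq x_1<\ldots<x_m<k}}
f(k,x)\,z_{x_1}^{w_1}\cdots z_{x_m}^{w_m}.\]
A monomial determines $w$ and $x$, and any class of $\Z^{1+m}$ modulo an integer
contains a point with $0\leq x_1<\ldots<x_m<k$. So the maps $\ev_k$, $k\geq1$,
separate the elements of $\cO_\Z(S)$, and their tensor products separate the
elements of its tensor powers.

We identify $Z_k\otimes Z_l$ with $Z_{k+l}$. Let $\theta_{k,l}:Z_{kl}\to Z_k\otimes Z_l$
be the algebra morphism sending $z_{lq+r}^s$ to $z_q^s\otimes z_r^s$, for $0\leq q<k$ and
$0\leq r<l$. Then:
\begin{align*}
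\ev_k(\xi\eta)&=\ev_k(\xi)\ev_k(\eta),&
(\ev_k\otimes\ev_l)\circ\Delta&=\ev_{k+l},&
(\ev_k\otimes\ev_l)\circ\delta&=\theta_{k,l}\circ\ev_{kl}.
\end{align*}
The first identity is obtained by merging two increasing sequences, and the second
one by separating the terms $<k$ from the others. For the third one, a sequence
$(lq_i+r_i)_i$ is strictly increasing if, and only if, $q$ is non-decreasing and $r$
is strictly increasing wherever $q$ is constant; we then write $q=x_\sigma$ and $r=y_\tau$.

Hence the product is associative and commutative, and both coproducts are
multiplicative. After applying $\ev_j\otimes\ev_k\otimes\ev_l$:
\begin{itemize}
\item both sides of the coassociativity of $\Delta$ become $\ev_{j+k+l}$;
\item both sides of the coassociativity of $\delta$ become $\ev_{jkl}$, followed by
$z_{klp+lq+r}\mapsto z_p\otimes z_q\otimes z_r$;
\item both sides of the cointeraction become $\theta_{j+k,l}\circ\ev_{(j+k)l}$.
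\end{itemize}
The form $E_k$ is $\ev_k$ followed by $z_i\mapsto1$. This gives (\ref{eqEE}), and
the axioms involving the counits are the cases where $k$ or $l$ is $0$ or $1$.

Finally, the length of words is a coalgebra filtration for $\Delta$. Its first term,
which contains the coradical, is the Hopf algebra of periodic functions on $\Z$.
A map which is convolution invertible on the coradical is convolution invertible
\cite{Takeuchi}, so the antipode exists.
\end{proof}

\subsection{Rounding}

Formula (\ref{eqd}) does not extend to rational $x$ and $y$, since quotient and
remainder are then not unique. We move the fractional parts into the letters.
Let $I=[0,1)\cap\Q$, a semigroup for the operation $\max$. We define
$R:\cO(S)\to\cO_\Z(S\times I)$ by
\[R(O(w;f))=\sum_{\sigma,t}O\big(\sigma_*((w_1,t_1)\ldots(w_m,t_m));\,f(k,y_\sigma+t)\big),\]
where $y$ is integral, $\sigma$ is a non-decreasing surjection defined on $[m]$,
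and $t\in I^m$ is strictly increasing on each fiber of $\sigma$. Finitely many $t$
contribute, as $f$ is supported by a lattice. This map is modelled on the universal
morphism of Aguiar, Bergeron and Sottile \cite{ABS}.

\begin{lemma}\label{lemR}
$R$ is bijective. It is compatible with the product, with $\Delta$ and with the $E_k$.
\end{lemma}

\begin{proof}
The terms with $\sigma=\Id$ send $f$ to the family $(f(k,y+t))_{t\in I^m}$. This is
a bijection from $W(\Q^m)$ onto the finitely supported families of integral weights.
The other terms involve shorter words. So $R$ is bijective, and both $R$ and
$R^{-1}$ preserve the filtration by length.

A strictly increasing $x\in\Q^m$ is uniquely written $y_\sigma+t$, with $\sigma,t$
as above and $y$ integral and strictly increasing. Denoting by $\{x_i\}$ the
fractional part, we get:
\begin{equation}\label{eqR}
\ev_k\circ R(O(w;f))=\sum_{\substack{x\in\Q^m\\0\leq x_1<\ldots<x_m<k}}
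f(k,x)\prod_{i=1}^m z_{\lfloor x_i\rfloor}^{(w_i,\{x_i\})}.
\end{equation}
As $\max(t,t)=t$, two letters placed at the same rational point give the same
monomial as their sum. Merging two sequences then shows that $\ev_k\circ R$ is
multiplicative. Subtracting $k$ does not change fractional parts, so
$((\ev_k\circ R)\otimes(\ev_l\circ R))\circ\Delta=\ev_{k+l}\circ R$.
Since the $\ev_k$ separate elements, $R$ is compatible with the product and with
$\Delta$. Setting $z_i=1$ in (\ref{eqR}) gives $E_k\circ R=E_k$.
\end{proof}

If $f$ is supported by $\Z\times(t+\Z^m)$, with $t\in I^m$, we give $O(w;f)$ the
degree $(\sum w_i,\max t_i)$; the empty word has the neutral degree. This
decomposes $\cO(S)$ into subspaces $\cO(S)_d$, $d\in(S\times I)^1$.

\begin{theo}\label{theoO}
There is a unique coproduct $\delta$ making $(\cO(S),m,\Delta,\delta)$ a double Hopf
algebra, with $\varepsilon'=E_1$ and $\delta(\cO(S)_d)\subseteq\cO(S)_d\otimes\cO(S)$
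for all $d$. It satisfies (\ref{eqEE}), it is given by (\ref{eqd}) on $\cO_\Z(S)$, and it
is natural with respect to semigroup morphisms.
\end{theo}

\begin{proof}
\textit{Existence.} We take $\delta=(R^{-1}\otimes R^{-1})\circ\delta\circ R$ and apply
proposition \ref{propZ} and lemma \ref{lemR}. Through $R$, the degree becomes the
sum of the letters, which (\ref{eqd}) preserves in both factors. For an integral
weight, only $t=0$ and $\sigma=\Id$ contribute to $R$, so $R$ is induced on
$\cO_\Z(S)$ by the semigroup morphism $s\mapsto(s,0)$. Naturality is clear from the formulas.

\textit{Uniqueness.} Let $\delta'$ be such a coproduct. If $\xi$ has degree $d$, then
$\ev_1\circ R(\xi)=E_1(\xi)z_0^d$ by (\ref{eqR}). The two hypotheses therefore give
$((\ev_1\circ R)\otimes\Id)\circ\delta'(\xi)=z_0^d\otimes\xi$. As
$\ev_k\circ R=(\ev_1\circ R)^{\otimes k}\circ\Delta^{(k-1)}$, the cointeraction
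determines $((\ev_k\circ R)\otimes\Id)\circ\delta'$ for all $k\geq1$, hence $\delta'$.
\end{proof}

\textbf{Remark.} The formulas for $R$, $R^{-1}$ and (\ref{eqd}) only add up letters.
Applying naturality to the free commutative semigroup on $m$ letters, we obtain
\begin{equation}\label{eqshape}
\delta(O(w;f))=\sum_{\sigma,\tau}O(\sigma_*w\mid\tau_*w;h_{\sigma,\tau}),
\end{equation}
where $\sigma,\tau$ are surjections defined on $[m]$ and the $h_{\sigma,\tau}$ depend on $f$ only.

\subsection{Quasi-polynomial morphisms}

\begin{prop}\label{propehr}
There is a unique double bialgebra morphism $\ehr:\cO(S)\to\cE$. It satisfies
$\ehr(\xi)(k)=E_k(\xi)$ for all $k\geq0$, and $\ehr(O(w;f))$ has degree at most the length of $w$.
\end{prop}

\begin{proof}
By lemma \ref{lemR}, it is enough to study $k\mapsto E_k(O(w;f))$ for an integral
weight, which we may take of the form $f_0(k)f_1(x_1)\cdots f_m(x_m)$. If $g$ is a
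quasi-polynomial of degree $d$, then $g(0)+\ldots+g(k-1)$ is given for all $k\geq0$
by a quasi-polynomial of degree at most $d+1$. By induction, (\ref{eqE}) is a
quasi-polynomial of degree at most $m$. A quasi-polynomial is determined by its
values at positive integers, so (\ref{eqEE}) shows that $\ehr$ is a morphism.
Any morphism $\phi$ satisfies $\phi(\xi)(1)=\varepsilon'(\xi)$, so
$\phi(\xi)(k)=\varepsilon'^{\star k}(\xi)=E_k(\xi)$ for $k\geq1$.
\end{proof}

\section{The double bialgebra of rational polytopes}

\subsection{Definition}

A Euclidean space is here a finite-dimensional $\Q$-vector space $V$ with a
rational scalar product, and a polytope is the convex hull in $V$ of a nonempty
finite set. For a polytope $P$ and a weight $f\in W(V)$, we consider the function
\[F_{P,f}(k,p)=\one_P(p/k)f(k,p),\qquad k\geq1,\ p\in V.\]
These functions span a vector space $\cF(V)$. As $F_{P,f}$ is linear in $\one_P$,
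the notation extends to any set whose indicator function is a linear combination
of those of polytopes, such as $P^\circ$.

\begin{defi}\label{defA}
We denote by $\A$ the quotient of $\bigoplus_V\cF(V)$ by the following relations,
where $[P,f]$ is the class of $F_{P,f}$.
\begin{enumerate}
\item[(R1)] $[\iota(P),f]=[P,f(k,\iota(p))]$, if $\iota:V\to V'$ is a linear isometric embedding.
\item[(R2)] $[P+v,f]=[P,f(k,p+kv)]$, if $v$ is orthogonal to the linear span of $P$.
\end{enumerate}
It is an algebra, with $[P,f][P',g]=[P\times P',f\boxtimes g]$. If $P\subseteq\Q^n$,
with the standard scalar product, we put $[P]=[P,\one]$.
\end{defi}

\subsection{A basis of orthoschemes}

\begin{defi}
Let $u_0,u_1,\ldots,u_m\in V$ be pairwise orthogonal, with $u_1,\ldots,u_m$ nonzero.
They define the (half-open) orthoscheme
\[\Sigma(u_0;u_1,\ldots,u_m)=\{u_0+x_1u_1+\ldots+x_mu_m\mid 0\leq x_1<\ldots<x_m<1\}.\]
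\end{defi}

For an affine subspace $L$ of $V$, let $o_L$ be the orthogonal projection of $0$ on
$L$. An orthoscheme of affine hull $L$ has $u_0=o_L$. Let $\Pi(L)$ be the space
spanned by the indicator functions of the polytopes of $L$, modulo the functions
which vanish outside a finite union of hyperplanes of $L$. The next lemma is an
elementary statement of Solomon--Tits type; the fact that orthoschemes span is Hadwiger's.

\begin{lemma}\label{lembasis}
The orthoschemes of affine hull $L$ form a basis of $\Pi(L)$. For any polytope $P$,
$\one_P$ is a linear combination of indicator functions of orthoschemes contained
in the affine hull of $P$.
\end{lemma}

\begin{proof}
We proceed by induction on $\dim L$; the case of a point is clear. Let $H$ be a
hyperplane of $L$ not containing $o_L$. For $\varphi\in\Pi(L)$, let
$\partial_H\varphi\in\Pi(H)$ be its jump across $H$: at a generic point of $H$, the
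limit of $\varphi$ from the side of $o_L$, minus its limit from the other side.
For a polytope of affine hull $L$, this is $\pm\one_G$ if it has a facet $G$ in $H$,
and $0$ otherwise. We obtain a linear map
\[\partial:\Pi(L)\longrightarrow\bigoplus_{H\not\ni o_L}\Pi(H).\]
A given $\varphi$ is constant on the chambers of a finite arrangement. A generic
open half-line from $o_L$ avoids those hyperplanes of the arrangement which contain
$o_L$, and crosses the other ones at generic points. If $\partial\varphi=0$, then
$\varphi$ has the same value on all the chambers met by this half-line, and this value
is $0$ since the support is bounded. So $\partial$ is injective.

If $G$ is a polytope of affine hull $H$, the pyramid of apex $o_L$ over $G$ is sent to
$\one_G$, as its other facets contain $o_L$. By the induction hypothesis, the
pyramids over the orthoschemes of the various $H$ form a basis of $\Pi(L)$.
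Up to its boundary, the pyramid over $\Sigma(o_H;u_1,\ldots,u_{m-1})$ is
$\Sigma(o_L;u_1,\ldots,u_m)$, with $u_m=o_H-o_L$. This vector is nonzero, and it is
orthogonal to $o_L$ and to the direction of $H$. Each orthoscheme of affine hull
$L$ is obtained exactly once, $H$ being its hyperplane $x_m=1$.

By inclusion-exclusion, a combination of polytopes which vanishes outside finitely
many hyperplanes of $L$ is a combination of polytopes contained in these
hyperplanes. The second assertion follows by induction on $\dim P$.
\end{proof}

For $u=(u_1,\ldots,u_m)$ and $g\in W(\Q^m)$, let $F(u_0;u;g)$ be the function equal to
$g(k,x)$ at $(k,ku_0+\sum x_iu_i)$ when $k\geq1$ and $0\leq x_1<\ldots<x_m<k$, and to $0$
elsewhere. For $\Sigma=\Sigma(u_0;u)$ and $f\in W(V)$:
\begin{equation}\label{eqcoord}
F_{\Sigma,f}=F(u_0;u;g),\qquad\text{with }g(k,x)=f\Big(k,ku_0+\sum x_iu_i\Big).
\end{equation}
Every weight $g$ is obtained in this way. Indeed, choose a lattice $\Lambda$ in the
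orthogonal of $u_1,\ldots,u_m$ and, for $p$ in this orthogonal, put
$f(k,p+\sum x_iu_i)=g(k,x)\one_\Lambda(p-ku_0)$.

\begin{prop}\label{propbasis}
Any element of $\cF(V)$ is uniquely a finite sum of functions $F(u_0;u;g_{u_0,u})$,
indexed by the orthoschemes of $V$.
\end{prop}

\begin{proof}
Existence follows from lemma \ref{lembasis} and (\ref{eqcoord}). The function
$F(u_0;u;g)$ determines $g$, by periodicity. It remains to prove that all the terms
of a finite relation $\sum_\Sigma F_{\Sigma,f_\Sigma}=0$ vanish.

Let $\Gamma=N\Z\times\Lambda'$ be a common lattice of periods, and let $C$ be a coset
of $\Gamma$ in $\Z\times V$. Each $f_\Sigma$ takes a constant value $c_\Sigma$ on $C$.
We put $X=\{p/k\mid(k,p)\in C,\ k\geq1\}$, so that $\sum c_\Sigma\one_\Sigma$
vanishes on $X$. If $X$ meets an affine subspace $L$, then $X\cap L$ is dense in $L$.
Indeed, let $(k,p)\in C$, $k\geq1$, with $p/k\in L$, and let $p'\in L$. Choose $k'\geq1$ such that
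$(k',k'p')\in\Gamma$. The points $(p+jk'p')/(k+jk')$ belong to $X\cap L$ and tend to $p'$.

We discard the $\Sigma$ such that $c_\Sigma=0$, and those whose affine hull misses
$X$: their functions $F_{\Sigma,f_\Sigma}$ vanish on $C$. Assume that some
orthoschemes remain, and let $L$ be the affine hull of one of maximal dimension.
The remaining ones with another affine hull meet $L$ within proper affine
subspaces. By density, the sum of the $c_\Sigma\one_\Sigma$ over those of affine
hull $L$ is zero in $\Pi(L)$. This contradicts lemma \ref{lembasis}. So every
$F_{\Sigma,f_\Sigma}$ vanishes on every coset $C$.
\end{proof}

\subsection{The two coproducts}

\begin{theo}\label{theoA}
The following defines an algebra isomorphism from $\A$ to $\cO(\Q_{>0})$:
\[F(u_0;u_1,\ldots,u_m;g)\longmapsto O(|u_1|^2,\ldots,|u_m|^2;g).\]
Consequently, $\A$ is a double Hopf algebra, and
$\varepsilon'([P,f])=\sum_{p\in P}f(1,p)$.
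\end{theo}

\begin{proof}
An orthoscheme is a combination of the faces of its closure, and a polytope is a
combination of orthoschemes of its affine hull. So it is equivalent to impose (R1)
and (R2) for polytopes or for orthoschemes. For orthoschemes, they read
\begin{align*}
F(\iota(u_0);\iota(u);g)&\equiv F(u_0;u;g),&F(u_0+v;u;g)&\equiv F(u_0;u;g),
\end{align*}
with $v$ orthogonal to $u_0,\ldots,u_m$. The second family is equivalent to
$F(u_0;u;g)\equiv F(0;u;g)$: it forgets $u_0$. The first one then identifies exactly
the lists $u$ with the same squared norms $a_1,\ldots,a_m$, since all of them are
images of the canonical basis of $\Q^m$, with the quadratic form $\sum a_ix_i^2$.
By proposition \ref{propbasis}, we obtain a linear isomorphism.

The product $\Sigma(u_0;u)\times\Sigma(u'_0;u')\subseteq V\oplus V'$ is the disjoint
union of the orthoschemes $\Sigma(u_0+u'_0;\tau_*(uu'))$, with $\tau$ as in
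(\ref{eqm}). Squared norms of orthogonal vectors add up, so the isomorphism is
multiplicative. We conclude with theorem \ref{theoO}. The formula for
$\varepsilon'$ holds for orthoschemes by (\ref{eqE}), hence in general by linearity.
\end{proof}

From now on, we identify $\A$ and $\cO(\Q_{>0})$. The polytopes of dimension at most
$n$ span the same subspace $\A_{\leq n}$ as the words of length at most $n$.\\

\textbf{Remarks.}
\begin{enumerate}
\item Formula (\ref{eqD}) is Hadwiger's dissection of $(k+l)\Sigma$ into orthogonal
products $k\Sigma'\times l\Sigma''$, with the weight carried along.
\item If $p=ku_0+\sum x_iu_i$, then $x_i=\langle p,u_i\rangle/|u_i|^2$. So, for any
rational polytope $P\subseteq\Q^n$ and $N$ sufficiently divisible, $[P/N]$ only
involves integral weights, and $\delta([P/N])$ is directly given by (\ref{eqd}).
\end{enumerate}

\textbf{Example.} Let $T$ be the triangle of the introduction, $u=(\frac12,\frac12)$ and
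$v=(\frac12,-\frac12)$. Then $T^\circ=\{xv+yu\mid |x|<y<1\}$, so:
\begin{align*}
\one_{T^\circ}&=\one_{\Sigma(0;v,u)}+\one_{\Sigma(0;-v,u)}-\one_{\Sigma(0;u)}+\one_{\{0\}},&
[T^\circ]&=2\,O(\tfrac12,\tfrac12;f)-O(\tfrac12;g)+1.
\end{align*}
Here $f$ is the indicator function of the pairs $(x,y)$ of integers of equal parity,
and $g$ is that of the even integers $y$. By (\ref{eqE}):
\[E_k([T^\circ])=2\binom{\lceil k/2\rceil}{2}+2\binom{\lfloor k/2\rfloor}{2}
-\lceil k/2\rceil+1=\frac{(k-1)(k-2)}{2}.\]
The coproduct $\Delta$ brings in the parity of $k+y$. This explains why weights
must depend on $k$, even for lattice polytopes.\\

To a quasi-poset $Q$ on $[n]$, we attach the half-open order polytope $C(Q)$. This is
the set of $p\in[0,1)^n$ such that $p_i\leq p_j$ whenever $i\leq_Qj$, with a strict
inequality unless $j\leq_Qi$. The polynomial $\ehr^{str}_Q$ of \cite{F16} counts
the integral points of $kC(Q)$.

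\begin{prop}\label{propqp}
The map $Q\mapsto[C(Q)]$ is a double bialgebra morphism from $\hqp$ to $\A$. Its image
is $\QSym$, the span of the $O(a;\one)$ such that all the $a_i$ are integers.
\end{prop}

\begin{proof}
A packed word is a surjection $w:[n]\to[m]$. Let $u^w_i\in\{0,1\}^n$ be the indicator
vector of $w^{-1}(i)$. The orthoschemes $\Sigma(0;u^w)$ form a partition of $[0,1)^n$,
and $C(Q)$ is the union of those indexed by the strictly order-preserving $w$. The
sum of these words is the element $EHR^{str}(Q)$ of $\WQSym$. By
\cite[Proposition 41 and Theorem 46]{F16}, $EHR^{str}$ is surjective and compatible
with $m$, $\Delta$ and $\delta$. On $\WQSym$, these three operations are given by
(\ref{eqm}), (\ref{eqD}) and (\ref{eqd}), applied to the list of the fibers of $w$ with
the weight $\one$; for instance, $\delta(w)=\sum(\sigma\circ w)\otimes(\tau\circ w)$.
Hence they are preserved by
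$w\mapsto[\Sigma(0;u^w)]=O(\sharp w^{-1}(1),\ldots,\sharp w^{-1}(m);\one)$.
\end{proof}

\section{Ehrhart quasi-polynomials}

\subsection{The canonical morphism}

\begin{theo}\label{theoehr}
There is a unique map $\ehr:\A\to\cE$ which is both a Hopf algebra morphism for
$(m,\Delta)$ and a bialgebra morphism for $(m,\delta)$. For any polytope $P$, any
weight $f$ and any $k\geq1$:
\[\ehr([P,f])(k)=\sum_{p\in kP}f(k,p).\]
In particular, $\ehr([P])=\ehr_P$ for any rational polytope, and
$\ehr([C(Q)])=\ehr^{str}_Q$ for any quasi-poset.
\end{theo}

\begin{proof}
The first assertion follows from theorem \ref{theoA} and proposition \ref{propehr}.
Both sides of the formula are linear in $F_{P,f}$, and they agree on the functions
$F(u_0;u;g)$ by (\ref{eqE}).
\end{proof}

\subsection{The duality principle}

We use the following classical form of Euler's relation \cite{Sallee,McMullen}: the
space spanned by the indicator functions of the polytopes of $V$ has a linear
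involution $\chi$ such that $\chi(\one_P)=(-1)^{\dim P}\one_{P^\circ}$ for every $P$.

For a word $a$ of length $m$, we put:
\begin{align*}
\nu(O(a;g))&=\begin{cases}g(0,0)&\text{if }m\leq1,\\0&\text{otherwise,}\end{cases}&
\Phi(O(a;g))&=(-1)^m\sum_\sigma O(\sigma_*a;\,g(-k,-y_\sigma)),
\end{align*}
where $\sigma$ runs over the non-decreasing surjections defined on $[m]$. By
(\ref{eqD}), $\nu$ is invertible for $\star$, with $\nu^{-1}(O(a;g))=(-1)^mg(0,0)$.
Therefore $\kappa=\nu\star\Id\star\nu^{-1}$ is an automorphism of the coalgebra
$(\A,\Delta)$. Cutting $\sigma_*a$ in two amounts to cutting $a$ and choosing a
non-decreasing surjection on each part, so $\Phi$ is a coalgebra morphism too.

\begin{theo}\label{theoD}
$D=\Phi\circ\kappa$ is an involutive Hopf algebra automorphism of $(\A,m,\Delta)$. For
any polytope $P$, any weight $f$, any $\xi\in\A$ and any $k\in\Z$:
\begin{align*}
D([P,f])&=(-1)^{\dim P}[P^\circ,f(-k,-p)],&\ehr(D\xi)(k)&=\ehr(\xi)(-k).
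\end{align*}
\end{theo}

\begin{proof}
\textit{First step.} We put $f^-(k,p)=f(-k,-p)$. Let $\Sigma=\Sigma(u_0;u_1,\ldots,u_m)$
and $[\Sigma,f]=O(a;g)$. For $m\geq1$, $\Sigma$ is its closure $\overline\Sigma$ deprived
of all facets except $x_1=0$. So $\one_\Sigma=\sum(-1)^{m-\dim G}\one_G$, over the
faces $G$ of $\overline\Sigma$ not contained in this facet. Hence
$\chi(\one_\Sigma)=(-1)^m\one_{\Sigma'}$, where $\Sigma'$ is defined by
$0<x_1\leq\ldots\leq x_m\leq1$. This also holds for $m=0$.

The set $\overline\Sigma$ is the disjoint union of the orthoschemes
$\Sigma(u_0+u_{i+1}+\ldots+u_m;\sigma_*(u_1\ldots u_i))$, for $0\leq i\leq m$ and
$\sigma$ non-decreasing. This gives
\[(\Phi\star\nu^{-1})(O(a;g))=(-1)^m[\overline\Sigma,f^-].\]
The convolution by $\nu$ on the left subtracts the facet $x_1=0$. As
$D=\nu\star\Phi\star\nu^{-1}$, we get $D([\Sigma,f])=(-1)^m[\Sigma',f^-]$. The first formula
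follows from lemma \ref{lembasis} and the linearity of $\chi$. It shows that the
coalgebra morphism $D$ is multiplicative, and $\chi^2=\Id$ gives $D^2=\Id$.

\textit{Second step.} By the first step, $\varepsilon'\circ D(O(a;g))$ is $(-1)^m$ times the
sum of the $g(-1,x)$ over $0>x_1\geq\ldots\geq x_m\geq-1$. Hence:
\[((\varepsilon'\circ D)\star\varepsilon')(O(a;g))=\sum_{i=0}^m(-1)^i
\sum_{\substack{x\in[-1,0)^m\\x_1\geq\ldots\geq x_i,\ x_{i+1}<\ldots<x_m}}g(0,x).\]
Assume that $m\geq1$. A vector $x$ occurs in this sum only if
$x_1\geq\ldots\geq x_j<\ldots<x_m$ for some $j\in[m]$, necessarily unique. It then occurs
exactly for $i=j-1$ and $i=j$, so the sum is zero. For $m=0$, it is $g(0)$. Thus
$\varepsilon'\circ D=\varepsilon'^{\star(-1)}$. As $\ehr$ is a Hopf algebra morphism,
$\ehr(\xi)(k)=\varepsilon'^{\star k}(\xi)$ for all $k\in\Z$, and the second formula follows.
\end{proof}

For $\xi=[P]$, this is the reciprocity law of Ehrhart and Macdonald.

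\subsection{The role of the origin}

The class $[P]$ changes when $P$ is translated. The next result shows that this
cannot be repaired in a quotient of $\A$, whichever coproduct is chosen on it,
unless order polytopes retain a single polynomial invariant.

\begin{prop}\label{proporigin}
Let $\phi$ be a linear map from $\A$ to a bialgebra, such that $\phi([P+v])=\phi([P])$
for all lattice polytopes $P$ and all integral vectors $v$. If the restriction of
$\phi$ to $(\QSym,m,\Delta)$ is a bialgebra morphism, then $\phi(\QSym)$ is generated
by at most one primitive element.
\end{prop}

\begin{proof}
Let $\mathrm{rev}$ be the reversal of words, an anti-automorphism of the coalgebra
$\QSym$. For a packed word $w$, the symmetry $p\mapsto(1,\ldots,1)-p$ sends
$\Sigma(0;u^w)$ to the set $0<x_1<\ldots<x_m\leq1$ built on the reversed list. Denote
by $H(O(a;\one))$ the class of the set $0<x_1<\ldots<x_m\leq1$, when the squared norms
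are given by $a$. Decomposing $0\leq x_1<\ldots<x_m\leq1$ according to whether
$x_1=0$, or to whether $x_m=1$, we get $\nu\star H=\Id\star\nu$, so $H=\kappa^{-1}$. As
$[-P]=[P]$, the hypothesis gives $\phi=\phi\circ\kappa^{-1}\circ\mathrm{rev}$ on $\QSym$.

So $\phi(\QSym)$ is cocommutative. Being commutative and connected, it is the
symmetric algebra of its primitive elements. If it had two independent primitive
elements, $\QSym$ would have two independent infinitesimal characters commuting for
$\star$. We see them as non-commutative series, $\star$ being the concatenation.
After subtracting a multiple of one from the other, their components of lowest
length are independent. These components commute. They vanish on nontrivial
shuffles, since a quasi-shuffle is a shuffle plus shorter words. Restricted to a
large enough finite alphabet, they are therefore two independent commuting Lie
polynomials. This is impossible in a free Lie algebra \cite{Reutenauer}.
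\end{proof}

\section{Volumes and Ehrhart coefficients}

\subsection{A connected subbialgebra}

For $\xi\in\A$, let $\sum_je_j(\xi)X^j$ be the polynomial which agrees with $\ehr(\xi)$ on
the multiples of a period. If $P$ is a lattice polytope, the $e_j([P])$ are its
Ehrhart coefficients. On $\A_{\leq n}$, $e_j=0$ for $j>n$, and we write $\vol_n$ for the
restriction of $e_n$. Indeed, if $\dim P\leq n$, then $e_n([P])$ is the
$n$-dimensional volume of $P$, relative to the lattice of the integral vectors
parallel to $P$ \cite{BR}.

Let $\A^c$ be the span of the $O(a;g)$ such that $g$ is invariant under $\Z\times\Z^m$.
By the triangularity in lemma \ref{lemR}, $R$ maps $\A^c$ onto the span of the words
of weight $\one$. So $\A^c$ is a connected double subbialgebra of $\A$, and
$\ehr(\A^c)\subseteq\K[X]$. It contains $\QSym$. For any rational polytope $P$, it
contains $[NP]$ as soon as $N$ clears the denominators of the vectors in the
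orthoscheme decomposition of $P$. We put $\A^c_{\leq n}=\A^c\cap\A_{\leq n}$ and
$\mathrm{gr}\,\A^c=\bigoplus_n\A^c_{\leq n}/\A^c_{\leq n-1}$: in this Hopf algebra,
pieces of lower dimension are neglected.

\subsection{The formulas of Faulhaber and of Wright and Zhao}

\begin{theo}\label{theoWZ}
For $j\geq0$, we put $\pi_j=(\Id\otimes e_j)\circ\delta$.
\begin{enumerate}
\item For any $\xi\in\A$, $\pi_j(\xi)\in\A^c_{\leq j}$ and $\ehr(\pi_j(\xi))=e_j(\xi)X^j$.
Moreover:
\[e_j=\vol_j\circ\pi_j=\frac{e_1^{\star j}}{j!}.\]
\item $\pi=\sum_j\pi_j$ is a Hopf algebra retraction of $\A$ onto $\A^c$. For any lattice
polytope $P$, the unique double bialgebra morphism from $\A^c$ to $\K[X]$ sends
$\pi([P])$ to $\ehr_P$.
\item The following maps are inverse Hopf algebra isomorphisms:
\begin{align*}
\mathrm{gr}\,\A^c&\longrightarrow\A^c,&
\xi\bmod\A^c_{\leq n-1}&\longmapsto(\Id\otimes\vol_n)\circ\delta(\xi)\qquad(\xi\in\A^c_{\leq n}),\\
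\A^c&\longrightarrow\mathrm{gr}\,\A^c,&
\xi&\longmapsto\sum_j\big((\Id\otimes e_j)\circ\delta(\xi)\bmod\A^c_{\leq j-1}\big).
\end{align*}
\item For any $\xi\in\A_{\leq n}$ and any $j\neq n$, $(e_j\otimes\vol_n)\circ\delta(\xi)=0$.
\end{enumerate}
\end{theo}

\begin{proof}
\textit{First step.} We put $\phi_l=(\Id\otimes E_l)\circ\delta$. As $E_l$ is a character,
the cointeraction makes $\phi_l$ an endomorphism of $(\A,m,\Delta)$. By (\ref{eqEE}),
$\phi_k\circ\phi_l=\phi_{kl}$ and $E_k\circ\phi_l=E_{kl}$. For a given $\xi$ and all
sufficiently divisible $l$, $\phi_l(\xi)=\sum_jl^j\pi_j(\xi)$. Identifying
coefficients, we obtain that the $\pi_j$ are orthogonal idempotents, that
$\ehr(\pi_j(\xi))=e_j(\xi)X^j$, and that
\begin{align}\label{eqpi}
\pi_n(\xi\eta)&=\sum_{i+j=n}\pi_i(\xi)\pi_j(\eta),&
\Delta\circ\pi_n&=\sum_{i+j=n}(\pi_i\otimes\pi_j)\circ\Delta.
\end{align}
In the same way, $E_k\star E_l=E_{k+l}$ gives $e_j\star e_1=(j+1)e_{j+1}$. As
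$e_0=\varepsilon$, $e_j=e_1^{\star j}/j!$.

\textit{Second step.} Let us prove that $\pi_j(\A)\subseteq\A^c_{\leq j}$. Using $R$, we
work in $\cO_\Z(\Q_{>0}\times I)$. If $l$ is a multiple of a period of the integral
weight $f$, then $f(kl,lq+r)=f(0,r)$ for integral $q,r$. So (\ref{eqd}) gives
\begin{align*}
\phi_l(O(w;f))&=\sum_\sigma c_\sigma(l)\,O(\sigma_*w;\one),&c_\sigma(l)&=\sum_rf(0,r),
\end{align*}
where $\sigma$ is non-decreasing, and $r\in\{0,\ldots,l-1\}^m$ is strictly increasing on
each fiber of $\sigma$. We write $f(0,\cdot)$ as a sum of products of periodic
functions of one variable. Then $c_\sigma(l)$ is a sum of products, with one factor
of the form (\ref{eqE}) for each fiber. On the multiples of a period, each factor is a
polynomial in $l$ vanishing at $0$. So the coefficient of $l^j$ in $c_\sigma$ is zero
if $\sigma$ has more than $j$ fibers. This proves the inclusion, and point 1.

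\textit{Last step.} On $\A^c$, $\ehr$ takes polynomial values, so
$\phi_l=\sum_jl^j\pi_j$ for all $l$. Taking $l=1$, $\pi$ is the identity on $\A^c$. With
(\ref{eqpi}) and point 1, this gives point 2, uniqueness being proved as in
proposition \ref{propehr}. It also shows that $\A^c=\bigoplus_j\pi_j(\A^c)$ is a Hopf
algebra grading.

By (\ref{eqshape}), $\delta(\A_{\leq n})\subseteq\A_{\leq n}\otimes\A_{\leq n}$. So on
$\A_{\leq n}$, we have $\pi_j=0$ for $j>n$, and $\pi_n=(\Id\otimes\vol_n)\circ\delta$.
With the second step, this yields $\A^c_{\leq n}=\bigoplus_{j\leq n}\pi_j(\A^c)$,
which is point 3. Point 4 is the identity $e_j\circ\pi_n=0$, contained in point 1.
\end{proof}

\textbf{Remarks.}
\begin{enumerate}
\item Let $Q$ be a connected quasi-poset with $n\geq2$ classes. In the notation of
\cite{F16}, $e_1([C(Q)])=\alpha^{str}_Q$, and the volume of $C(Q')$ is $\lambda_{Q'}$ for any
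quasi-poset $Q'$. By proposition \ref{propqp}, point 4 for $j=1$ reads
\[\sum_{\sim\triangleleft Q}\alpha^{str}_{Q/\sim}\lambda_{Q|\sim}=0.\]
This says that $\alpha^{str}$ and $\lambda$ are inverse characters, which is Foissy's
form of the theorem of Wright and Zhao. Similarly, $e_j=\vol_j\circ\pi_j$ extends
the Faulhaber formula of \cite[Theorem 35]{F16}.
\item If $\xi\in\A^c_{\leq n}$, then $\eta=(\Id\otimes\vol_n)\circ\delta(\xi)-\xi$ belongs to
$\A^c_{\leq n-1}$, and $\ehr(\xi)=\vol_n(\xi)X^n-\ehr(\eta)$. Applied to $\xi=[NP]$, this
recursion computes the Ehrhart polynomial of any lattice polytope from $\delta$ and
volumes alone.
\item Through $R$, the two maps of point 3 become Hoffman's exponential and
logarithm \cite{Hoffman}.
\end{enumerate}

\section{Noncommutative version}

We now forbid rotations, and even permutations of the coordinates.

\begin{defi}
We denote by $\cN$ the quotient of $\bigoplus_n\cF(\Q^n)$, for the standard scalar
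products, by (R2) and by those relations (R1) in which $\iota$ inserts zero
coordinates. It is an algebra for the cartesian product, and we denote by
$\varpi:\cN\to\A$ the canonical morphism.
\end{defi}

The proof of theorem \ref{theoA} shows that $\cN=\bigoplus_uW(\Q^m)$. The sum is over
the lists $u=(u_1,\ldots,u_m)$ of pairwise orthogonal nonzero vectors of some $\Q^n$,
such that no coordinate vanishes on all of them. These lists are analogues of the
packed matrices of \cite{DHT}.

\begin{theo}\label{theoN}
\begin{enumerate}
\item There are coproducts making $(\cN,m,\Delta)$ a Hopf algebra and $(\cN,m,\delta)$ a
bialgebra, and $\varpi$ is compatible with both. The bialgebras $(\cN,m,\Delta)$ and
$(\A,m,\delta)$ are in cointeraction through $(\Id\otimes\varpi)\circ\delta$.
\item The map $w\mapsto[\Sigma(0;u^w)]$ embeds $(\WQSym,m,\Delta,\delta)$ in $\cN$, and
sends $EHR^{str}(Q)$ to $[C(Q)]$.
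\item $[P,f]\mapsto(-1)^{\dim P}[P^\circ,f(-k,-p)]$ is an involutive Hopf algebra
automorphism of $\cN$.
\item An $n$-dimensional polytope $P\subseteq\Q^n$ is determined by its class $[P]\in\cN$.
\end{enumerate}
\end{theo}

\begin{proof}
1. We apply theorem \ref{theoO} to the semigroups $\Q^n$. Let $\cO_n^\perp\subseteq\cO(\Q^n)$ be
spanned by the words with pairwise orthogonal nonzero letters. It is stable under
$\Delta$ and $\delta$, by (\ref{eqD}) and (\ref{eqshape}). The space $\cN$ is obtained from
the $\cO_n^\perp$ by identifications along the insertions of zero coordinates. These
are semigroup morphisms, so both coproducts and both counits pass to $\cN$.

The product in $\cN$ of $\xi\in\cO_n^\perp$ and $\eta\in\cO_{n'}^\perp$ is the product in
$\cO(\Q^{n+n'})$ of their images under $p\mapsto(p,0)$ and $p\mapsto(0,p)$. Hence the
coproducts and counits are multiplicative. The antipode exists as in proposition
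\ref{propZ}.

The map $\varpi$ replaces each letter by its squared norm. On orthogonal words, this
commutes with every $\sigma_*$. So $\varpi$ is compatible with $\Delta$, and with
$\delta$ by (\ref{eqshape}). Consider finally the cointeraction identity of $\cO(\Q^n)$,
applied to an orthogonal word $u$. The map $m_{1,3,24}$ multiplies a word formed from
$u_1,\ldots,u_i$ by a word formed from $u_{i+1},\ldots,u_m$. The letters of these two
words are pairwise orthogonal, so taking squared norms is multiplicative on this
pair. Taking squared norms in the third factor therefore gives the cointeraction.

2. Distinct packed words give distinct lists $u^w$, so the map is injective. The
other assertions are proved as in proposition \ref{propqp}.

3. The definitions of $\nu$, $\kappa$, $\Phi$ and the first step of the proof of theorem
\ref{theoD} only use cuts of words and the operations $\sigma_*$. They apply to
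$\cN$ without change.

4. An $n$-dimensional orthoscheme of $\Q^n$ has $u_0=0$, and no coordinate vanishes on
all its vectors. So $[P]$ determines the coefficients of all these orthoschemes in
$\one_P$, hence the image of $\one_P$ in $\Pi(\Q^n)$, hence $P$.
\end{proof}

\textbf{Remark.} The restriction of $\Phi$ to $\WQSym$ is the involution $\Phi_{-1}$ of
the non-commutative duality principle \cite[Theorem 45]{F16}. The inner
automorphism $\kappa$ accounts for the exchange of the half-open cubes $[0,1)^n$ and $(0,1]^n$.

\end{document}
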